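# Two-pulse collisions at arbitrary speed in linear diffusion-advection systems with quadratic loss in spatial dimension 2

Claude

*Autonomous unpublished manuscript*

## Abstract

We study collisions between pulses in planar diffusion-advection systems with quadratic loss. Peleg and Huynh derived the collision-induced changes in amplitude and shape by a formal expansion, which assumes weak loss and a fast, complete collision. We obtain an explicit law for these changes and prove it with an error bound. For weak loss and pulses of unequal mass, the bound is uniform in the collision speed, the initial separation, and time. The law sums the logarithms that invalidate ordinary perturbation theory in dimension 2, and it reduces to the known amplitude shift in fast collisions. We also prove two results for loss of arbitrary strength. At any nonzero speed, the amplitude shift eventually decays as $(\ln t)^{-2}$. As the speed tends to zero, the fractions of the two amplitudes that survive the collision always converge to $(1,0)$, $(0,1)$, or $(1/3,1/3)$.

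## I. Introduction

When pulses of two reacting substances pass through each other, both lose material. Explicit formulas for this loss are useful in chemical communication, where the pulse amplitudes carry the information. They are difficult to obtain, because diffusing pulses do not keep their shapes.

Peleg, Nguyen, and Huynh found such formulas for fast collisions in spatial dimension 1 [1,2]. Peleg and Huynh [3] extended the calculation to dimension 2. They showed that the amplitude shift is proportional to the transverse overlap of the pulses divided by the relative speed $V$, and that the collision deforms the transverse profile. Related optical problems were treated in Refs. [4,5]. These works use leading-order expansions and test them by simulations. The result of Ref. [3] requires a small loss coefficient $\epsilon$, a large $V$, and pulses that are well separated before and after the collision.

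In dimension 2, a few more orders of the expansion cannot remove these restrictions. The peak concentration of a free pulse decays as $1/t$, so the effect of quadratic loss grows as $\epsilon\ln t$. A slow collision lasts until $t\sim V^{-2}$, and all powers of $\epsilon\ln(1/V)$ then matter.

For a single pulse, the logarithmic decay is classical [6–8]. Our splitting of a pulse into a slowly varying mass and a decaying mean-zero part follows the renormalization group approach of Bricmont, Kupiainen, and Lin [9]. For systems, de Rijk and Schneider [10] showed in dimension 1 that a fixed velocity difference makes marginal mixed terms harmless for the decay of small solutions. Lotka-Volterra models for amplitudes have been used for sequences of colliding optical solitons [11]. We know of no earlier work that determines the effect of a collision uniformly in the speed.

In this paper we obtain three results.

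1. For any number of pulses on arbitrary trajectories, we reduce the collision-induced changes to integrals of the free overlaps, with an error bound valid for all times (Theorem 1).
2. For the model of Ref. [3], we solve the reduced problem explicitly at all speeds (Theorem 2). A special case proves the amplitude-shift formula of Ref. [3].
3. For loss of arbitrary strength, we determine the long-time decay of the shift and the possible outcomes of a slow collision (Theorem 3).

Section II develops the theory. Section III describes the collision-induced effects in the different regimes, and Sec. IV gives our conclusions. Supporting proofs are in the four Appendixes.

## II. The perturbation theory for collisions at arbitrary speed

### A. Introduction

We consider $N$ concentrations $u_j(\mathbf x,t)$, $\mathbf x\in\mathbb R^2$, that satisfy

$$
\mathcal L_ju_j=-\epsilon u_j^2-\epsilon\sum_{k\ne j}a_{jk}u_ju_k,\qquad
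\mathcal L_j=\partial_t-\Delta+\mathbf v_j(t)\cdot\nabla, \tag{1}
$$

with continuous velocities $\mathbf v_j(t)$. The model of Ref. [3] has $N=2$, $a_{12}=a_{21}=2$, and constant velocities. The initial condition is $u_j(\mathbf x,0)=M_j(0)h_j(\mathbf x-\mathbf z_j)$, where

$$
h_j\ge0,\qquad \int h_j=1,\qquad \|h_j\|_\infty+\int|\mathbf x|^2h_j\le B. \tag{2}
$$

Integrals without limits or differentials are over $\mathbb R^2$. All the pulse shapes simulated in Ref. [3] are of this type. We also assume

$$
B^{-1}\le M_j(0)\le B,\qquad 0<\epsilon\le B,\qquad 0\le a_{jk}\le B,\qquad N\le B,
$$

where $B$ is any fixed number. Unless stated otherwise, **the positive constants $C$, $c$, and those implied by $O(\cdot)$ depend only on $B$.** In particular, they do not depend on $\epsilon$, time, positions, or velocities.

We use the following notation.

- $\mathbf X_j(t)=\mathbf z_j+\int_0^t\mathbf v_j\,ds$ is the position of pulse $j$, and $P_j(t,s)$ is the propagator of $\mathcal L_j$.
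- $g_j=P_j(t,0)h_j(\cdot-\mathbf z_j)$ is the loss-free pulse of unit mass.
- $u_{j0}$ is the solution in the absence of the other pulses, and $\phi_j=u_j-u_{j0}$.
- $M_j=\int u_j$, $Y_j=1/M_j$, and $p_j=u_j/M_j$. The quantities $M_{j0}$, $Y_{j0}$, $p_{j0}$ are defined from $u_{j0}$ in the same way.

Local existence theory and the comparison principle give a unique global solution, with $0<u_j\le u_{j0}\le M_j(0)g_j$ for $t>0$.

The amplitude shift of Ref. [3] is $\Delta M_j=M_j-M_{j0}$ divided by a fixed normalization constant. We calculate it from the shift in the inverse mass:

$$
\theta_j=Y_j-Y_{j0}\ge0,\qquad \Delta M_j=-M_jM_{j0}\theta_j. \tag{3}
$$

Throughout, $\tau=1+t$ and $\sigma=1+s$. The expansion parameter is the effective loss coefficient

$$
\lambda(t)=\frac{\epsilon}{1+\epsilon\ln\tau}\le\epsilon. \tag{4}
$$

For $s\le t$, it satisfies

$$
\lambda'=-\frac{\lambda^2}{\tau},\qquad
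\frac{\lambda(s)}{\lambda(t)}=1+\lambda(s)\ln\frac\tau\sigma\le1+B\ln\frac\tau\sigma. \tag{5}
$$

### B. Calculation of the collision-induced effects for general trajectories

#### 1. Estimates for the pulse profiles

For a function associated with pulse $j$ at time $t$, we define a strong and a weak norm:

$$
\|f\|_{\rm s}=\int w_j^2|f|+\tau\|f\|_\infty,\qquad
\|f\|_{\rm w}=\int w_j^{1/2}|f|,\qquad
w_j=1+\frac{|\mathbf x-\mathbf X_j|}{\sqrt\tau}.
$$

The free overlap and its envelope are

$$
\Omega_{jk}=\int g_jg_k,\qquad
\bar\Omega_{jk}=\tau^{-1}(1+d_{jk})^{-3/2},\qquad
d_{jk}=\frac{|\mathbf X_j-\mathbf X_k|}{\sqrt\tau}.
$$

Let $H_t(\mathbf x)=(4\pi t)^{-1}e^{-|\mathbf x|^2/4t}$ and $G_j=H_\tau(\mathbf x-\mathbf X_j)$. Estimates (6)–(9) below are proved in Appendix A.

In either norm, $\|P_j(t,s)f\|\le C\|f\|$, and

$$
\|P_j(t,s)f\|\le C(\sigma/\tau)^{1/4}\|f\|\qquad\text{if }\int f=0. \tag{6}
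$$

In the strong norm, the exponent $1/4$ can be replaced by $1/2$.

Let $\mu=(\epsilon\lambda)^{1/2}\ge\lambda$. Suppose that $\mathcal L_jq=F$, that $\int q=\int F=0$, and that $\|F\|\le C\mu\|q\|/\tau+J(t)$ in either norm. Then

$$
\|q(t)\|\le C\tau^{-1/5}\|q(0)\|+C\int_0^t(\sigma/\tau)^{1/5}J(s)\,ds. \tag{7}
$$

The masses and profiles satisfy

$$
c\lambda\le\epsilon M_{j0}\le C\lambda,\qquad
\|p_j-g_j\|_{\rm s}+\|p_{j0}-g_j\|_{\rm s}\le C\lambda,\qquad
\|g_j-G_j\|_{\rm s}\le C\tau^{-1/2}. \tag{8}
$$

If $f$ is associated with pulse $j$ and $\tilde f$ with pulse $k$, then

$$
\|f\tilde f\|_{\rm w}\le C\bar\Omega_{jk}\|f\|_{\rm s}\|\tilde f\|_{\rm s}. \tag{9}
$$

In particular, $\Omega_{jk}\le C\bar\Omega_{jk}$. For $p=p_j$ or $p=p_{j0}$, these estimates give

$$
\int p^2=\frac{1+O(\lambda+\tau^{-1/2})}{8\pi\tau},\qquad
\int p_jp_k=\Omega_{jk}+O(\lambda\bar\Omega_{jk}). \tag{10}
$$

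Since $Y_{j0}'=\epsilon\int p_{j0}^2$, we recover the single-pulse decay law in the form

$$
Y_{j0}(t)=Y_j(0)+\frac{\epsilon}{8\pi}\ln\tau+O\big(\epsilon[1+\ln(\epsilon/\lambda)]\big). \tag{11}
$$

Its relative error is $O(\epsilon)$ at all times.

#### 2. Changes in amplitude and shape

Define

$$
\rho_j=\epsilon\sum_{k\ne j}a_{jk}\frac{M_k}{M_j}\bar\Omega_{jk},\qquad
\bar\theta_j(t)=\int_0^t\rho_j\,ds,
$$

and

$$
\Psi_j[M](t)=(M_j-M_{j0})g_j-\epsilon M_j(t)\sum_{k\ne j}a_{jk}\int_0^tM_k(s)P_j(t,s)\big[g_j(g_k-\Omega_{jk})\big](s)\,ds. \tag{12}
$$

The first term in Eq. (12) changes the amplitude. The second has zero integral and changes the shape.

**Theorem 1.** *For all trajectories and all $t\ge0$,*

$$
\Big|\theta_j(t)-\epsilon\sum_{k\ne j}a_{jk}\int_0^t\frac{M_k}{M_j}\Omega_{jk}\,ds\Big|\le C\int_0^t\lambda\rho_j\,ds, \tag{13}
$$

$$
\|\phi_j-\Psi_j[M]\|_{L^1}\le C\lambda M_jM_{j0}\bar\theta_j. \tag{14}
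$$

*Proof.* Let $Q(f,\tilde f)=f(\tilde f-\int f\tilde f)$ and $q=p_j-p_{j0}$. Equation (1) gives $q(0)=0$ and $\mathcal L_jq=F_1+F_2+F_3$, where

$$
\begin{aligned}
F_1&=-\epsilon M_j[Q(p_j,p_j)-Q(p_{j0},p_{j0})],\\
F_2&=\epsilon M_jM_{j0}\theta_j\,Q(p_{j0},p_{j0}),\\
F_3&=-\epsilon\sum_{k\ne j}a_{jk}M_kQ(p_j,p_k).
\end{aligned}
$$

Each $F_i$ has zero integral. By Eqs. (8) and (9),

$$
\|F_1\|_{\rm w}\le C\lambda\|q\|_{\rm w}/\tau,\qquad
\epsilon\|F_2\|_{\rm w}\le C\lambda^2\theta_j/\tau,\qquad
\epsilon\|F_3\|_{\rm w}\le C\lambda\rho_j.
$$

Equation (7) therefore yields

$$
\epsilon\|q(t)\|_{\rm w}\le C\int_0^t(\sigma/\tau)^{1/5}\big(\lambda^2\theta_j/\sigma+\lambda\rho_j\big)\,ds. \tag{15}
$$

The mass balance gives the exact relation

$$
\theta_j'=\epsilon\int q\,(p_j+p_{j0})+\epsilon\sum_{k\ne j}a_{jk}\frac{M_k}{M_j}\int p_jp_k. \tag{16}
$$

The first term is bounded by $C\epsilon\|q\|_{\rm w}/\tau$. We integrate Eq. (16), use Eqs. (10) and (15), and exchange the order of integration. The left side of Eq. (13) is then at most

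$$
C\int_0^t\big(\lambda^2\theta_j/\sigma+\lambda\rho_j\big)\,ds.
$$

By Eq. (5), $\int_s^\infty\lambda^2\tau^{-1}dt=\lambda(s)\le B$. Gronwall's inequality thus gives $\theta_j\le C\bar\theta_j$. Another exchange of integrals gives $\int_0^t\lambda^2\bar\theta_j\sigma^{-1}ds\le\int_0^t\lambda\rho_j\,ds$, which proves Eq. (13).

For Eq. (14), write $\phi_j=(M_j-M_{j0})p_{j0}+M_jq$. Replacing $p_{j0}$ by $g_j$ costs at most $C\lambda M_jM_{j0}\bar\theta_j$. Equations (5) and (15) give $\epsilon\|q\|_{\rm w}\le C\lambda\bar\theta_j$. In Duhamel's formula for $q$, we drop $F_1$ and $F_2$, and replace $p_j,p_k$ by $g_j,g_k$ in $F_3$. By Eqs. (6), (8), and (9), this changes $\epsilon q$ by at most

$$
C\int_0^t(\sigma/\tau)^{1/4}\lambda^2\big(\bar\theta_j/\sigma+\rho_j\big)\,ds\le C\lambda(t)^2\bar\theta_j(t).
$$

Since $\lambda/\epsilon\le CM_{j0}$, Eq. (14) follows. ∎

The same argument compares two isolated pulses. Move them to a common frame, and set $q=p_{10}-p_{20}$ and $D=Y_{10}-Y_{20}$. Now $F_3=0$ and $\|q(0)\|_{\rm w}\le C$, so

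$$
\int_0^t|D'|\,ds\le C\epsilon+C\int_0^t\lambda^2|D|\sigma^{-1}ds.
$$

Gronwall's inequality gives $|D|\le C$. Hence, at all times,

$$
Y_{10}(t)-Y_{20}(t)=Y_1(0)-Y_2(0)+O(\epsilon). \tag{17}
$$

### C. Calculation of the collision-induced effects for two pulses with constant velocities

#### 1. The explicit law

From now on we consider the model of Ref. [3], with $\mathbf X_1=0$ and $\mathbf X_2=\mathbf z+\mathbf vt$. We write $L=|\mathbf z|$, $V=|\mathbf v|$, and $\{j,k\}=\{1,2\}$, and we drop the indices of $\Omega$, $\bar\Omega$, and $d$. Define

$$
t_0=\min\{L^2,L/V\},\qquad t_1=\max\{L/V,V^{-2}\},\qquad
\lambda_0=\lambda(t_0),\qquad \nu=(1+V^2+LV)^{-1/2}.
$$

For $V=0$ we take $t_0=L^2$ and $t_1=\infty$. If $LV\ge1$, both times equal $t_c=L/V$. If $LV<1$, the pulses meet by diffusion near $t_0$ and separate near $t_1$.

The geometry of the collision enters through the accumulated free overlap

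$$
I(t)=\int_0^t\Omega(s)\,ds.
$$

For $V>0$, the classical time integral of the drifting heat kernel gives

$$
I(\infty)=\frac1{4\pi}\iint h_1(\mathbf x)h_2(\mathbf x')\,e^{-\mathbf v\cdot\mathbf R/4}K_0\!\left(\frac{V|\mathbf R|}{4}\right)d\mathbf x\,d\mathbf x',\qquad \mathbf R=\mathbf z+\mathbf x'-\mathbf x, \tag{18}
$$

where $K_0$ is the modified Bessel function.

The nonlinearity enters through the Lotka-Volterra system

$$
\frac{dm_j}{d\xi}=-m_j(m_j+2m_k),\qquad m_j(0)=M_{j0}(t_0). \tag{19}
$$

As in Ref. [3], the inputs are the single-pulse masses at the onset of the collision. Let $\Pi=[m_1(0)m_2(0)]^{1/2}$ and $\chi=[m_1(0)-m_2(0)]/\Pi$. The solution is

$$
m_{1,2}=\Pi\,\frac{(4+\chi^2\zeta^2)^{1/2}\pm\chi\zeta}{2\zeta^3},\qquad
\Pi\xi=2\int_1^\zeta\frac{\eta^2\,d\eta}{(4+\chi^2\eta^2)^{1/2}}. \tag{20}
$$

Indeed, with $S=m_1+m_2$, Eq. (19) reads $(m_1-m_2)'=-S(m_1-m_2)$ and $(m_1m_2)'=-3Sm_1m_2$, and Eq. (20) follows on setting $\zeta'=\zeta S/2$.

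We define

$$
\Theta_j(\xi)=\frac1{m_j(\xi)}-\frac1{m_j(0)}-\xi=2\int_0^\xi\frac{m_k}{m_j}\,d\xi',\qquad
\hat M_j(t)=\frac{M_{j0}(t)}{1+M_{j0}(t)\Theta_j(\epsilon I(t))}, \tag{21}
$$

and

$$
\delta(t)=\min\left\{\frac{\epsilon}{|M_1(0)-M_2(0)|},\ \lambda_0[1+\lambda_0I(t)]^{1/3}\right\}. \tag{22}
$$

The first entry is taken to be infinite for equal masses.

**Theorem 2.** *For all $\mathbf v$, $\mathbf z$, and $t\ge0$ such that $\delta=\delta(t)\le c$,*

$$
\big|\theta_j(t)-\Theta_j(\epsilon I(t))\big|\le C\delta\,\big[\Theta_j(\epsilon I(t))+\epsilon\nu\big], \tag{23}
$$

$$
\|\phi_j-\Psi_j[\hat M]\|_{L^1}\le C\delta\,\big[\,|\hat M_j-M_{j0}|+\epsilon\nu\hat M_jM_{j0}\big]. \tag{24}
$$

For fixed unequal masses, $\delta$ is of order $\epsilon$ at every speed, separation, and time. For equal masses, $\delta$ is still small when $\ln(1/V)\ll\epsilon^{-4}$, because Eq. (25) below gives $8\pi I\le\ln(1+V^{-2})+C$.

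The term $\epsilon\nu$ matters only if the pulses have hardly overlapped. Equation (21) gives $\Theta_j(\xi)\ge c\min\{\xi,1\}$. Therefore, once $I(t)$ exceeds a fixed multiple of $\nu$, both $\Delta M_j$ and $\phi_j$ are obtained with *relative* error of order $\delta$.

#### 2. Proof of Theorem 2

Let $\tau_i=1+t_i$, let $\ell(t)$ be the distance from $\ln\tau$ to $[\ln\tau_0,\ln\tau_1]$, and let $\Omega^*=\tau^{-1}(1+d)^{-5/4}$. Appendix B shows that

$$
\int_{t\notin[t_0,t_1]}\Omega^*dt\le C,\qquad
\int_{t_0}^{t_1}|8\pi\Omega-\tau^{-1}|\,dt\le C, \tag{25}
$$

and that, for every $n\ge0$,

$$
(1+\ell)^n\bar\Omega\le C_n\Omega^*,\qquad
\int_0^\infty(\Omega^*-8\pi\Omega)_+\,dt\le C\nu. \tag{26}
$$

Let $\Phi_\xi$ be the flow of Eq. (19) in the variables $(\ln m_1,\ln m_2)$. Appendix C shows that

$$
\|D\Phi_\xi\|\le C\min\{\omega^{-1},(1+S\xi)^{1/3}\},\qquad \omega=|m_1-m_2|/S, \tag{27}
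$$

where $S$ and $\omega$ are evaluated at the starting point. We fix $t$ and note that $\lambda_0\le B\delta$.

*Step 1: the masses at $t_0$.* Since $M_j$ decreases and $\theta_j\le C\bar\theta_j$,

$$
1-\frac{M_j(t_0)}{m_j(0)}=M_j(t_0)\theta_j(t_0)\le C\int_0^{t_0}\lambda\bar\Omega\,ds\le C\lambda_0. \tag{28}
$$

Here we used $\lambda\le\lambda_0(1+B\ell)$ and Eqs. (25) and (26).

*Step 2: the interval $[t_0,t_1]$.* By Eq. (10),

$$
(\ln M_j)'=-\epsilon\Omega\,(M_j+2M_k)+e_j,\qquad
|e_j|\le C\lambda\big(\lambda\tau^{-1}+\tau^{-3/2}+|8\pi\Omega-\tau^{-1}|\big).
$$

Thus $\int_{t_0}^{t_1}|e_j|\,dt\le C\lambda_0$. Set $\mathbf y=(\ln M_1,\ln M_2)$ and $\mathbf e=(e_1,e_2)$. For $t_0\le s\le\min\{t,t_1\}$, differentiation of $\Phi_{\epsilon[I(s)-I(s')]}(\mathbf y(s'))$ with respect to $s'$ gives Alekseev's formula [12]:

$$
\mathbf y(s)-\Phi_{\epsilon[I(s)-I(t_0)]}(\mathbf y(t_0))=\int_{t_0}^sD\Phi_{\epsilon[I(s)-I(s')]}(\mathbf y(s'))\,\mathbf e(s')\,ds'.
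$$

We claim that $\|D\Phi_\xi\|\le C\delta/\lambda_0$ for $\xi\le\epsilon I(t)$, both along this trajectory and on the segment from $\mathbf y(t_0)$ to $(\ln m_1(0),\ln m_2(0))$. At all these points $S\le C\lambda_0/\epsilon$. Equation (27) therefore proves the claim when $\delta$ equals the second entry in Eq. (22).

Suppose that $\delta$ equals the first entry. For small $\delta$, Eq. (17) gives $|Y_{10}-Y_{20}|\ge c\epsilon/\delta$, so $\omega\ge c\lambda_0/\delta$ at $m(0)$. The quantity $r=\ln(M_1/M_2)$ obeys

$$
r'=\epsilon\Omega(M_1-M_2)+e_1-e_2.
$$

The first term has the sign of $r$, so $|r|$ can decrease by at most $C\lambda_0$. By Eq. (28), it also varies by at most $C\lambda_0$ on the segment. Since $\omega=\tanh(|r|/2)$, the bound $\omega\ge c\lambda_0/\delta$ persists with a smaller $c$. The claim again follows from Eq. (27).

Combining the claim with Eq. (28), we obtain

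$$
\big|\ln M_j(s)-\ln m_j\big(\epsilon[I(s)-I(t_0)]\big)\big|\le C\delta. \tag{29}
$$

By Step 1, this holds at $s=t_0$ even when $t<t_0$.

*Step 3: all $s\le t$.* Let $\hat s$ be the point of $[t_0,t_1]$ nearest to $s$. By Eq. (25), $I(s)$ differs from $I(\hat s)-I(t_0)$ by $O(1)$. This changes $\ln m_j$ by $O(\lambda_0)$, because $|d\ln m_j/d\xi|\le C\lambda_0/\epsilon$. In addition, $|(\ln M_j)'|\le C\lambda/\tau$, and Eq. (5) gives

$$
|\ln M_j(s)-\ln M_j(\hat s)|\le C\ln[1+\lambda_0(1+B\ell)\ell].
$$

With $\kappa(s)=(m_k/m_j)(\epsilon I(s))$, Eq. (29) now implies

$$
|M_k/M_j-\kappa|+\lambda M_k/M_j\le C\delta(1+\ell)^C\kappa. \tag{30}
$$

*Step 4: the amplitude.* By Eq. (21), $2\epsilon\int_0^t\kappa\Omega\,ds=\Theta_j$, evaluated at $\epsilon I(t)$. Equations (13), (26), and (30) give

$$
|\theta_j-\Theta_j|+\int_0^t\lambda\rho_j\,ds+\delta\bar\theta_j\le C\delta\epsilon\int_0^t\kappa\Omega^*ds
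\le C\delta\Big(\Theta_j+\epsilon\nu\sup_{s\le t}\kappa\Big). \tag{31}
$$

We have $1/m_k\ge1/m_k(0)+\xi$, and $m_1(0)$ and $m_2(0)$ are comparable by Eq. (8). Equation (21) then gives $\sup\kappa\le C(1+\Theta_j)$. Since $\epsilon\nu\le B$, this proves Eq. (23).

*Step 5: the shape.* The function $\delta(s)$ is nondecreasing, so Eq. (23) gives $M_j/\hat M_j=1+O(\delta)$ on $[0,t]$. Also, $|M_j-\hat M_j|=M_j\hat M_j|\theta_j-\Theta_j|$. By Eqs. (5), (6), (8), and (9), the second term of Eq. (12), with the $L^1$ norm taken inside the time integral, is at most $CM_jM_{j0}\bar\theta_j$. Replacing $M$ by $\hat M$ therefore changes this term by at most $C\delta M_jM_{j0}\bar\theta_j$. Finally, $\lambda\bar\theta_j\le\int_0^t\lambda\rho_j\,ds$. Equations (14) and (31) now prove Eq. (24). ∎

## III. Collision-induced effects in the different regimes

### A. Introduction

We first recover the amplitude shift of Ref. [3] with an error term. We then describe effects that appear only in slow collisions or at long times. Where a final time is needed, we use $t_f=2t_1$, which equals $2t_c$ in a fast collision.

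### B. Fast collisions

Let $\mathbf v=(V,0)$, $\mathbf z=(-L,0)$, and $LV\ge1$. A bounded transverse offset can be included in $h_2$. In this subsection we also assume $\|\nabla h_j\|_{\rm s}\le B$. Define

$$
I_f=\frac1V\int_{-\infty}^\infty n_1(y)n_2(y)\,dy,\qquad
n_j(y)=\int_{-\infty}^\infty g_j(x,y,t_c)\,dx.
$$

Appendix B shows that, for $t\ge3t_c/2$,

$$
|I(t)-I_f|\le C\big[(LV)^{-1}+\nu^2\ln(2/\nu)\big]. \tag{32}
$$

It also shows that $I\le C\nu$ in this regime. Hence $\delta\le C\lambda_0$ and $\Theta_1=2\epsilon I\,[m_2(0)/m_1(0)]\,[1+O(\lambda_0)]$. For small $\lambda_0$, Theorem 2 and Eq. (3) give

$$
\Delta M_1(t)=-2\epsilon M_{10}(t_c)M_{20}(t_c)\left[\frac{M_{10}(t)}{M_{10}(t_c)}\right]^2
\left[I_f+O\!\left(\lambda_0\nu+\frac1{LV}+\nu^2\ln\frac2\nu\right)\right]. \tag{33}
$$

At $t=t_f$, the squared ratio is $1+O(\lambda_0)$, and the leading term is Eq. (17) of Ref. [3]. At later times, the squared ratio supplies a decay factor that is absent from that formula.

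When the transverse profiles overlap, $I_f$ is of order $\nu$. The relative error is then small whenever $\lambda_0\ll1$, $L\gg1$, and $LV\gg1$. Thus the formula of Ref. [3] remains valid for small $V$ if the pulses start far enough apart.

### C. Slow collisions with weak loss

Fix the initial condition, with $M_1(0)>M_2(0)$, and fix $\epsilon\le c[M_1(0)-M_2(0)]$. Let $V\to0$, and set $\Lambda=\ln V^{-2}$. By Eqs. (11) and (25), both $\xi=\epsilon I(t_f)$ and $Y_{j0}(t_f)$ are asymptotic to $\epsilon\Lambda/8\pi$. First-order perturbation theory would predict a loss of $2\xi M_1(0)M_2(0)$, which eventually exceeds the available mass.

Equation (20) instead gives $m_1\sim1/\xi$ and $m_2\sim1/(b\xi^2)$, where $b=\Pi\chi^3>0$. Hence $\Theta_1\sim(2/b)\ln\xi$ and $\Theta_2\sim b\xi^2$. At $t=t_f$, Theorem 2 yields

$$
\frac{M_2}{M_{20}}=\frac{1+O(\delta)+o(1)}{b\,\xi},\qquad
1-\frac{M_1}{M_{10}}=\frac{2\ln\xi}{b\,\xi}\,[1+O(\delta)+o(1)]. \tag{34}
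$$

The lighter pulse is suppressed by a factor proportional to $1/\ln(1/V)$. The fractional loss of the heavier pulse tends to zero, because this pulse depletes its partner early in the collision. Its fractional loss also tends to zero as $V\to\infty$, so it is largest at an intermediate speed.

### D. Loss of arbitrary strength

Since $\lambda(t)\to0$ for every $\epsilon$, the estimates of Sec. II B also determine two limits with no assumption of weak loss.

**Theorem 3.** *Fix any $\epsilon>0$ and any two initial pulses of the form (2).*

*(a) For every $V>0$, the limit $\theta_j^\infty=\lim_{t\to\infty}\theta_j(t)$ exists, and $0<\theta_j^\infty<\infty$. As $t\to\infty$,*

$$
\Delta M_j(t)\sim-\theta_j^\infty\left(\frac{8\pi}{\epsilon\ln t}\right)^2,\qquad
\left\|\frac{\phi_j}{\Delta M_j}-G_j\right\|_{L^1}\to0. \tag{35}
$$

*(b) As $V\to0$, the pair $(M_1/M_{10},M_2/M_{20})$ at $t=t_f$ converges to $(1,0)$, $(0,1)$, or $(1/3,1/3)$. The limit does not depend on the direction of $\mathbf v$.*

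The proof is in Appendix D. By part (a), the fractional amplitude shift and the transverse deformation both fade, while the shift in the inverse mass remains.

All three outcomes in part (b) occur. Equation (34) and the exchange of the two pulses give the first two. For mirror-image pulses, with $M_1(0)=M_2(0)$ and $h_2(\mathbf x)=h_1(-\mathbf x)$, uniqueness gives $u_2(\mathbf x,t)=u_1(\mathbf z+\mathbf vt-\mathbf x,t)$. The masses are then equal at all times, so the limit is $(1/3,1/3)$ for every loss strength and pulse shape.

## IV. Conclusions

We derived and proved an explicit law for the changes in amplitude and shape in planar two-pulse collisions with quadratic loss. The law combines the overlap of the freely diffusing pulses with an exactly solvable Lotka-Volterra system. It extends the fast-collision theory of Peleg and Huynh to all speeds, to incomplete collisions, and to all times. For loss of any strength, we also found the long-time decay of the shift and the three possible outcomes of a slow collision.

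The results have the following limitations. We have not evaluated the constants in the error bounds, and they depend on the upper bound for $\epsilon$. For pulses that almost miss each other, Theorem 2 controls only the absolute error. For nearly equal masses, the error bound grows as $(1+\lambda_0I)^{1/3}$, which reflects the instability of the equal-mass solution of Eq. (19).

## Appendix A: Proofs of Eqs. (6)–(9)

*Equation (6).* By translation and parabolic scaling, we may take $s=0$ and $\mathbf X_j=0$. Boundedness of the propagator follows from

$$
w_j(\mathbf x,t)\le(1+|\mathbf x-\mathbf x'|/\sqrt\tau)(1+|\mathbf x'|),\qquad
\|H_t*f\|_\infty\le\min\{\|f\|_\infty,\|f\|_{L^1}/4\pi t\}.
$$

This also proves Eq. (6) for $t\le1$. For $t\ge1$ and $\int f=0$, write

$$
H_t*f=\int[H_t(\cdot-\mathbf x')-H_t]f(\mathbf x')\,d\mathbf x'.
$$

Let $\eta=|\mathbf x'|/\sqrt t$. For $\eta\le1$, both norms of the bracket are at most $C\eta$ by the mean value theorem. For $\eta\ge1$, the triangle inequality bounds the strong norm by $C\eta^2$ and the weak norm by $C\eta^{1/2}$. The two norms are therefore at most $Ct^{-1/2}(1+|\mathbf x'|)^2$ and $Ct^{-1/4}|\mathbf x'|^{1/2}$, as required.

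*Equation (7).* Duhamel's formula and Eq. (6) give

$$
\tau^{1/4}\|q(t)\|\le C\|q(0)\|+C\int_0^t\sigma^{1/4}\big(\mu\|q\|/\sigma+J\big)\,ds.
$$

The integral of $\mu/\tau$ from $s$ to $t$ is at most $2[B\ln(\tau/\sigma)]^{1/2}$. The corresponding exponential factor in Gronwall's inequality is thus at most $C(\tau/\sigma)^{1/20}$. This proves Eq. (7).

*Equation (8).* The bound on $g_j-G_j$ is the strong form of Eq. (6). For the other bounds, we first obtain a crude decay estimate.

Since $u_{j0}\le Bg_j$, the mass of $u_{j0}$ outside the disk of radius $R\sqrt\tau$ about $\mathbf X_j$ is at most $C/R^2$. Choosing $R^2=2C/M_{j0}$ and applying the Cauchy–Schwarz inequality on the disk, we find $\int u_{j0}^2\ge cM_{j0}^3/\tau$. The mass balance then gives

$$
M_{j0}\le C(1+\epsilon\ln\tau)^{-1/2}.
$$

Together with $u_{j0}(t)\le P_j(t,t/2)u_{j0}(t/2)$ and $u_{j0}\le B^2$, this gives $\epsilon\|u_{j0}\|_\infty\le C\mu/\tau$.

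Both $u=u_j$ and $u=u_{j0}$ therefore solve an equation $\mathcal L_ju=-Uu$ with $0\le U\le C\mu/\tau$. The normalized profile $p=u/\int u$ satisfies

$$
\mathcal L_jp=-\Big(U-\int Up\Big)p. \tag{A1}
$$

Applying Eq. (7) to $q=p-g_j$ with $J=C\mu/\tau$ gives $\|p\|_{\rm s}\le C$. Half the mass of $p$ thus lies in a disk of radius $C\sqrt\tau$, and $c/\tau\le\int p^2\le C/\tau$. Integration of $Y_{j0}'=\epsilon\int p_{j0}^2$ proves the bounds on $M_{j0}$.

It follows that $U\le C\lambda/\tau$. A second application of Eq. (7), with $J=C\lambda/\tau$, together with Eq. (5), gives $\|p-g_j\|_{\rm s}\le C\lambda$.

*Equation (9).* Since $w_j+w_k\ge1+d_{jk}$, we have

$$
w_j^{1/2}\le C(1+d_{jk})^{-3/2}(w_j^2+w_k^2).
$$

Multiply by $|f\tilde f|$ and integrate, bounding one factor by its supremum in each term. This proves Eq. (9). The same argument without the weight gives

$$
\int|f\tilde f|\le C\tau^{-1}(1+d_{jk})^{-2}\|f\|_{\rm s}\|\tilde f\|_{\rm s}. \tag{A2}
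$$

## Appendix B: Estimates for the overlap

We first show that $1+d\ge ce^{\ell/2}$. This is trivial for $\ell\le\ln2$, and two cases remain.

- If $\tau\le\tau_0/2$, then $t\le t_0/2$ and $t_0\ge1$. Hence $|\mathbf z+\mathbf vt|\ge L/2\ge c\sqrt{\tau_0}$.
- If $\tau\ge2\tau_1$, then $t\ge2t_1+1$. Hence $|\mathbf z+\mathbf vt|\ge Vt/2\ge c\tau/\sqrt{\tau_1}$.

This proves the first bounds in Eqs. (25) and (26).

By Eq. (8), $8\pi\Omega=\tau^{-1}e^{-d^2/8}+O(\tau^{-3/2})$. The interval $[t_0,t_1]$ has positive length only if $LV<1$. On this interval $d^2\le2\tau_0/\tau+2V^2t$, so $\int_{t_0}^{t_1}d^2\tau^{-1}dt\le4$. This proves the second bound in Eq. (25).

Equation (25) bounds the integral in Eq. (26) by $C$. For $V>0$, set $\tau_c=1+L/V$ and $\beta=\ln(\tau/\tau_c)$. Then

$$
d\ge\frac{V|\tau-\tau_c|}{\sqrt\tau}=2V\sqrt{\tau_c}\,|\sinh(\beta/2)|\ge V\sqrt{\tau_c}\,|\beta|.
$$

Therefore

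$$
\int_0^\infty\Omega^*dt\le8(V^2+LV)^{-1/2}, \tag{B1}
$$

which completes the proof of Eq. (26).

To prove Eq. (32), let $\mathcal O(\eta,t)$ be the overlap of the free profiles at time $t$ when their positions differ by $(\eta,0)$. Then $\Omega(t)=\mathcal O(V(t-t_c),t)$ and $I_f=V^{-1}\int_{\mathbb R}\mathcal O(\eta,t_c)\,d\eta$. The derivative $\partial_t\mathcal O$ is $-2$ times the overlap of the gradients. The strong form of Eq. (6) gives $\|\nabla g_j\|_{\rm s}\le C\tau^{-1/2}$, so Eq. (A2) yields

$$
|\mathcal O|+\tau|\partial_t\mathcal O|\le C\tau^{-1}(1+|\eta|/\sqrt\tau)^{-2}.
$$

The range $|\eta|>L/2$ contributes at most $C/(LV)$ to each of $I$ and $I_f$. For $|\eta|\le L/2$, $\tau$ is comparable to $\tau_c$. Replacing $t=t_c+\eta/V$ by $t_c$ in this range costs at most $CV^{-2}\tau_c^{-1}\ln(1+L/\sqrt{\tau_c})$. Since $L/\sqrt{\tau_c}\le1/\nu$ and $V^2\tau_c\ge1/(2\nu^2)$, Eq. (32) follows.

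## Appendix C: Derivation of Eq. (27)

Equation (20) can be written as

$$
\ln m_{1,2}=\ln\Pi-3\ln\zeta\pm\operatorname{arsinh}(\chi\zeta/2).
$$

Let $R=(4+\chi^2\zeta^2)^{1/2}$. The functions $\eta^2(4+\chi^2\eta^2)^{-1/2}$ and $\eta^4(4+\chi^2\eta^2)^{-3/2}$ increase with $\eta$. Differentiating the second relation in Eq. (20) at fixed $\xi$ therefore gives

$$
\left|\frac{\partial\ln\zeta}{\partial\ln\Pi}\right|\le1,\qquad
\left|\frac{\partial\ln\zeta}{\partial\chi}\right|\le\frac{|\chi|\zeta^2}{R^2}\le\frac\zeta R.
$$

The derivatives of $\operatorname{arsinh}(\chi\zeta/2)$ with respect to $\chi$ and $\ln\zeta$ are bounded by $\zeta/R$ and $1$. Also, $\chi=2\sinh(r/2)$ with $r=\ln[m_1(0)/m_2(0)]$, so $d\chi/dr=(4+\chi^2)^{1/2}/2$. It follows that

$$
\|D\Phi_\xi\|\le C\Gamma,\qquad \Gamma=\zeta(4+\chi^2)^{1/2}/R\ge1.
$$

Since $R\ge|\chi|\zeta$, we have $\Gamma\le(4+\chi^2)^{1/2}/|\chi|=1/\omega$. We also have $\Gamma\le\zeta$, and hence

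$$
\Gamma^3\le\zeta^2\Gamma=\frac{S(0)}{S(\xi)}\le1+\tfrac32S(0)\xi.
$$

The last inequality follows from $(1/S)'=1+2m_1m_2/S^2\le3/2$.

## Appendix D: Proof of Theorem 3

Here the constants may depend on $\epsilon$ and on the initial condition, and in part (a) also on $\mathbf v$.

*Part (a).* The bound $\theta_j\le C\bar\theta_j$ gives

$$
1-\frac{M_j(t)}{M_{j0}(t)}\le C\int_0^t\frac{M_j(t)}{M_j(s)}\bar\Omega(s)\,ds.
$$

Since $M_j(t)\to0$, the right side tends to zero by Eq. (B1) and dominated convergence. Hence $M_k/M_j$ is bounded and $\bar\theta_j(\infty)<\infty$. Equations (15) and (16) then show that $\theta_j'$ is integrable, so $\theta_j^\infty$ exists and is finite.

To prove positivity, note that $\psi=-\phi_j$ satisfies

$$
\mathcal L_j\psi=-\epsilon(u_j+u_{j0})\psi+2\epsilon u_1u_2.
$$

Thus $\psi>0$ at $t=1$. For $t\ge1$, we have $\psi\ge\underline\psi$, where $\underline\psi$ solves the same equation without the source and equals $\psi$ at $t=1$. We apply Eqs. (A1) and (7), starting at $t=1$, to the normalized profile of $\underline\psi$. This profile equals $G_j+O(\lambda+\tau^{-1/5})$ in the strong norm. Therefore

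$$
\frac d{dt}\ln\int\underline\psi=-\frac{\epsilon(M_j+M_{j0})}{8\pi\tau}+O\!\left(\frac{\lambda(\lambda+\tau^{-1/5})}\tau\right).
$$

By Eq. (10), $[\ln(M_jM_{j0})]'$ is bounded above by an expression of the same form. The error terms are integrable, so $\theta_j\ge(M_jM_{j0})^{-1}\int\underline\psi$ stays bounded away from zero.

The first relation in Eq. (35) now follows from Eqs. (3) and (11). Since $\bar\Omega=O(\tau^{-7/4})$, the second term in Eq. (12) is $O(\tau^{-1/4})$ in $L^1$. Equations (8) and (14) then give the second relation.

*Part (b).* Consider first $V=0$, and set $f_j=M_j/M_{j0}\in(0,1]$ and $\alpha=\ln\ln\tau$. In this case $8\pi\tau\Omega=1+O(\tau^{-1/2})$. For large $\alpha$, Eqs. (10) and (11) give

$$
\frac{d\ln f_j}{d\alpha}=1-f_j-2f_k+O(\alpha e^{-\alpha}). \tag{D1}
$$

The bounded function $E=f_1+f_2-(f_1^2+f_2^2)/2-2f_1f_2$ satisfies

$$
\frac{dE}{d\alpha}=\sum_jf_j(1-f_j-2f_k)^2+O(\alpha e^{-\alpha}).
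$$

The sum is therefore integrable. It has a bounded derivative, so it tends to zero. Its only zeros are $(0,0)$, $(1,0)$, $(0,1)$, and $(1/3,1/3)$, and by continuity $(f_1,f_2)$ converges to one of them. The origin is excluded, since Eq. (D1) would then give $d\ln f_j/d\alpha\to1$.

We now compare the solution $u_j^{\mathbf v}$ with the zero-velocity solution $u_j^{\mathbf 0}$. Duhamel's formula on $[t/2,t]$ and the bound $U\le C/\tau$ give $\|\nabla u_2^{\mathbf 0}\|_{L^1}\le Ct^{-1/2}$. Let $n=\sum_j\|u_j^{\mathbf v}-u_j^{\mathbf 0}\|_{L^1}$. Treating $\mathbf v\cdot\nabla u_2^{\mathbf 0}$ as a source in the equation for the difference, we obtain

$$
n(t)\le CV\sqrt t+C\int_0^t\lambda n\,\sigma^{-1}ds,
\qquad\text{and hence}\qquad
n(t)\le CV\sqrt t\,(\epsilon/\lambda)^C.
$$

Take $T=V^{-2}e^{-\sqrt\Lambda}$, where $\Lambda=\ln V^{-2}$. As $V\to0$, we have $T\to\infty$ and $n(T)=o(1/\Lambda)$, while $M_{j0}(T)\ge c/\Lambda$. The fractions $M_j/M_{j0}$ at time $T$ thus converge to the limit found for $V=0$.

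Between $T$ and $t_f=2V^{-2}$, both $\ln M_j$ and $\ln M_{j0}$ change by at most $C\ln[\lambda(T)/\lambda(t_f)]=O(\Lambda^{-1/2})$. The fractions at $t_f$ therefore have the same limit. ∎
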